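# Rational two-dimensional Schrödinger operators with trivial monodromy at one energy level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rational Schrödinger potentials in two variables that are bounded at infinity, have no poles along characteristic lines, and have trivial monodromy at a single energy level. They are exactly the potentials obtained from a constant by finitely many Moutard transformations, each made with a solution of the form "exponential times rational function". This is the two-dimensional fixed-energy form of the Duistermaat–Grünbaum theorem. No condition is imposed on the multiplicities or on the singularities of the polar curve. As an application we prove, at zero and at nonzero energy, that the rational solutions of the Novikov–Veselov equation in the same class all come from constant solutions by Moutard transformations, provided that they have no poles along lines of three exceptional directions. This proviso cannot be dropped.

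## 1 Introduction

### 1.1

In this paper we study the equation
$$L\psi=0,\qquad L=\partial_z\partial_w-u(z,w),$$
with a rational potential $u\in\mathbb C(z,w)$. For $w=\bar z$ it is the Schrödinger equation in the plane at one energy, the energy being absorbed into $u$.

In one variable, rational potentials bounded at infinity whose eigenfunctions are all meromorphic were classified by Duistermaat and Grünbaum [DG]. Up to a constant they are the potentials obtained from zero by rational Darboux transformations. These are also the potentials that occur in rational solutions of the KdV equation [AMM], [AM]. The theorem was extended to matrix potentials in [GV] and to potentials of quadratic growth in [Ob]; see [GM] for recent work on non-monic operators.

In several variables the known analogue requires trivial monodromy at *all* energies. Chalykh, Feigin and Veselov [Ch], [CFV] proved that such a rational potential with poles on hyperplanes defines an operator intertwined with the Laplacian. The homogeneous planar examples are those of Berest and Lutsenko [BL]. Conversely, such an intertwining relation forces the poles to lie on hyperplanes [BV].

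The soliton theory of the planar Schrödinger operator, however, lives on *one* energy level [VN], and there the poles may lie on curves. The role of the Darboux transformation is played by the Moutard transformation [Mo], and that of KdV by the Novikov–Veselov equation. Many rational examples are known, among them the Grinevich–Zakharov potentials at nonzero energy [Gr] and the potentials and blowing-up solutions of Taimanov and Tsarev at zero energy [TT1], [TT2]. Iterated Moutard transformations are given by the Pfaffian formulas of Athorne and Nimmo [AN].

As far as we know, the two converse questions have remained open. Does this construction give every rational potential with trivial monodromy at one energy? Does it give every rational solution of the Novikov–Veselov equation?

### 1.2

We answer the first question affirmatively for potentials that are bounded at infinity and have no poles along the lines $z=\mathrm{const}$ and $w=\mathrm{const}$ (theorem 3.2). This class contains all rational potentials that are bounded and real-analytic on the real plane. The main step is theorem 3.1: the formal wave function of such an operator is rational in the spectral parameter. A pole of the wave function then supplies a decaying solution, and the Moutard transformation by this solution lowers the degree of the polar divisor. As a by-product, at zero energy the Riemann function is rational (corollary 3.1).

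The second question is answered in theorem 3.3. We assume only the Novikov–Veselov equation itself. In this respect the result differs from classifications of polynomial tau-functions of a whole hierarchy, such as [KL], and corresponds to the results of Krichever [Kr1] and Wilson [Wi] for the KP equation. Poles along lines of three special directions have to be excluded, because an arbitrary function that is constant along one of these directions gives a stationary solution (example 4.4).

The method of constructing a formal wave solution by checking that residues vanish is due to Krichever. For the planar Schrödinger operator, he found the condition for solutions with simple poles, and the corresponding case of our lemma 2.1, in his work on Prym varieties [Kr2]. Lemma 2.1 treats poles of any order. Descent by means of decaying solutions follows the one-dimensional pattern of [AM], [DG].

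### 1.3

In section 2 we define trivial monodromy, prove two local lemmas and recall the Moutard transformation.

In section 3 we prove the theorems on the wave function, on the classification of potentials and on the Novikov–Veselov equation.

Section 4 contains examples.

## 2 Preliminaries

For a rational function $f$, we write $\deg f$ for the degree of its numerator minus the degree of its denominator. The partial degrees $\deg_z f$ and $\deg_w f$ are defined in the same way. The lines $z=\mathrm{const}$ and $w=\mathrm{const}$ are called *characteristic*.

**Definition 2.1.** A potential $u\in\mathbb C(z,w)$ is *admissible* if $\deg u\le0$ and $u$ has no pole along a characteristic line.

### 2.1 Trivial monodromy

Let $C$ be an irreducible algebraic curve other than a characteristic line. Near a general point it is a graph $w=\sigma(z)$ over a disc, which we shrink whenever necessary. Put
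$$s=w-\sigma(z),\qquad \kappa=-\sigma'(z)\ne0 .$$
Let $\mathcal O$ be the ring of holomorphic functions on the disc. The derivations $\partial_z,\partial_w$ act on the formal Laurent series $\mathcal O((s))$, with $s_z=\kappa$ and $s_w=1$. We denote the coefficient of $s^{-1}$ by $\operatorname{Res}$, so that
$$\operatorname{Res}F_w=0,\qquad \operatorname{Res}F_z=(\operatorname{Res}F)'.$$
The identity $\varphi L\psi-\psi L\varphi=(\varphi\psi_w)_z-(\varphi_z\psi)_w$ therefore gives
$$\operatorname{Res}(\varphi L\psi)=\big(\operatorname{Res}\varphi\psi_w\big)'\qquad\text{if }L\varphi=0. \tag{1}$$

Suppose that $u=\sum_{i\ge-2}u_is^i$ with $u_{-2}=m(m+1)\kappa$ for an integer $m\ge0$. A series $\varphi=\sum\varphi_js^j$ satisfies $L\varphi=0$ if and only if, for all $j$,
$$\kappa(j+m)(j-m-1)\varphi_j=-(j-1)\varphi_{j-1}'+\sum_{i\ge-1}u_i\varphi_{j-2-i}. \tag{2}$$
Thus a nonzero solution has order $m+1$ or $-m$ along $C$.

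For every $f\in\mathcal O$ there is a unique solution
$$\sum_{j\ge m+1}B_j(f)s^j,\qquad B_{m+1}(f)=f .$$
By (2), $B_j$ is an ordinary differential operator of order exactly $j-m-1$.

If we start instead with $\varphi_{-m}=f$, then (2) gives $\varphi_j=A_j(f)$ for $-m\le j\le m$, where the $A_j$ are ordinary differential operators. For $j=m+1$ the left side of (2) vanishes, and the right side is $N(f)$ for some differential operator $N$. The series can be continued if and only if $N(f)=0$.

**Definition 2.2.** The operator $L$ has *trivial monodromy along $C$*, of *multiplicity* $m$, if $u$ has the above form and $N=0$. An admissible potential has *trivial monodromy* if this holds along every component of its polar curve.

In other words, every function on $C$ is locally the leading coefficient of a formal solution of order $-m$, so that no logarithms are needed. This formulation is symmetric in $z$ and $w$. The condition does not depend on the general point, since the coefficients of $N$ are rational functions on $C$. It holds with $m=0$ when $u$ is regular along $C$.

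**Lemma 2.1.** *Let $L$ have trivial monodromy of multiplicity $m$ along $C$. Let $\eta_0,\dots,\eta_n\in\mathcal O((s))$ satisfy*
$$\partial_w\eta_0=0,\qquad \partial_w\eta_{j+1}=-L\eta_j\quad(0\le j<n).$$
*Then $L\eta_n$ has a pole of order at most $m+1$, and $\operatorname{Res}L\eta_n=0$.*

*Proof.* We first determine the orders of the operators $A_j$. By (2), $A_j$ has order exactly $j+m$ for $j\le0$. We claim that $\operatorname{ord}A_j<m$ for $1\le j\le m$.

Otherwise take the least $j\ge1$ with $\operatorname{ord}A_j\ge m$. No earlier operator has larger order. Hence, in the equations (2) with indices $j+1,\dots,m+1$ taken successively, the derivative term has strictly larger order than all the other terms on the right. For the last of these indices this gives $N\ne0$, a contradiction. So $A_0$ has order $m$, and all the other $A_j$ with $|j|\le m$ have smaller order.

Now let $\varphi$ be any solution. By (1), we have $\operatorname{Res}(\varphi L\eta_0)=0$ and
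$$\operatorname{Res}(\varphi L\eta_{j+1})=-\big(\operatorname{Res}\varphi L\eta_j\big)'.$$
Therefore $g=L\eta_n=\sum g_is^i$ satisfies $\operatorname{Res}(\varphi g)=0$.

Taking the solutions of order $m+1$, we get the operator identity $\sum_{j\ge m+1}g_{-1-j}B_j=0$. The sum is finite and the $B_j$ have distinct orders. Hence $g_i=0$ for $i<-m-1$.

Taking the solutions of order $-m$, we then get $\sum_{|j|\le m}g_{-1-j}A_j=0$. The terms of order $m$ give $g_{-1}=0$. ∎

Let $u$ be admissible with trivial monodromy. Let $P_i=0$ be the irreducible components of its polar curve, and let $m_i$ be their multiplicities. Put
$$\delta=\prod P_i^{m_i},\qquad \tau=\prod P_i^{m_i(m_i+1)/2}.$$

**Corollary 2.1.** *All $m_i$ are positive, and for some constant $E$*
$$u=E-2\,\partial_z\partial_w\log\tau . \tag{3}$$
*In particular, $\deg_z(u-E)\le-2$ and $\deg_w(u-E)\le-2$.*

*Proof.* Lemma 2.1 with $\eta_0=1$ gives $u_{-1}=0$. Since $\partial_z\partial_w\log s=-\kappa s^{-2}$, the function $u+2\partial_z\partial_w\log\tau$ has no poles. It is a polynomial of degree at most $0$. ∎

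### 2.2 The Moutard transformation

Let $L\varphi=0$, $\varphi\neq0$. The *Moutard transformation* by $\varphi$ replaces $u$ with
$$\tilde u=u-2\,\partial_z\partial_w\log\varphi .$$
If $L\psi=0$, the equations
$$\Omega_z=\varphi\psi_z-\psi\varphi_z,\qquad \Omega_w=-(\varphi\psi_w-\psi\varphi_w) \tag{4}$$
are compatible, and $\Omega/\varphi$ is a solution for $\tilde u$ [Mo]. In particular $1/\varphi$ is a solution, and the transformation by $1/\varphi$ takes $\tilde u$ back to $u$.

We call $\varphi$ *quasi-rational* if $\varphi=e^{az+bw}\rho$ with $a,b\in\mathbb C$ and $\rho\in\mathbb C(z,w)$. The corresponding transformation is called *rational*. It clearly preserves admissibility.

**Lemma 2.2.** *A rational Moutard transformation preserves trivial monodromy.*

*Proof.* Let $C$ be any irreducible non-characteristic curve, and let $m\ge0$ be its multiplicity. Write $\varphi=\beta s^n+\dots$, where $n\in\{m+1,-m\}$ and $\beta$ has no zeros on the disc. Then
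$$\tilde u=\big(m(m+1)+2n\big)\kappa s^{-2}+O(1).$$
If $n=m=0$, then $\tilde u$ is regular along $C$. Otherwise we need solutions of order $-\tilde m$ with arbitrary leading coefficient, where $\tilde m=m+1$ if $n=m+1$, and $\tilde m=m-1$ if $n=-m$.

Let $\psi=fs^{-m}+\dots$ be the solution whose coefficient of $s^{m+1}$ is zero. By (1), $\operatorname{Res}\varphi\psi_w$ is constant for every $f$. It is a linear differential expression in $f$, so it vanishes. Hence (4) has a solution $\Omega\in\mathcal O((s))$: we integrate in $w$ and then add a suitable function of $z$.

If $n=m+1$, then (4) gives
$$\Omega=c(z)+O(s),\qquad c'=-2(2m+1)\kappa\beta f.$$
The function $c$ is arbitrary, and $\Omega/\varphi=(c/\beta)s^{-m-1}+\dots$.

If $n=-m<0$, put $h=f/\beta$. By (2), the second coefficients of $\varphi$ and $\psi$ are $-\beta'/(2\kappa)$ and $-f'/(2\kappa)$. Thus $\psi/\varphi=h-h's/(2\kappa)+\dots$. From $\Omega_w=-\varphi^2(\psi/\varphi)_w$ we obtain
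$$\Omega/\varphi=\frac{\beta h'}{2\kappa(1-2m)}\,s^{1-m}+\dots,$$
and $h'$ is arbitrary. ∎

### 2.3 The Novikov–Veselov equation

We write the equation of [VN] in the form
$$u_t=u_{zzz}+u_{www}-3(vu)_z-3(\bar vu)_w,\qquad v_w=u_z,\quad \bar v_z=u_w . \tag{5}$$
Here $v$ and $\bar v$ are independent unknowns. The associated *linear problem* is
$$L\psi=0,\qquad \psi_t=M\psi,\qquad M=\partial_z^3+\partial_w^3-3v\partial_z-3\bar v\partial_w .$$
Direct differentiation shows that, when (5) holds,
$$L\psi=0\quad\Longrightarrow\quad L(\psi_t-M\psi)=0. \tag{6}$$

The Moutard transformation extends to (5) as follows. The statement can also be checked by direct differentiation.

**Proposition 2.1** ([AN], [TT2]). *Let $\varphi\ne0$ and $\psi$ solve the linear problem. Put*
$$J_z=\varphi\psi_{zzz}-\psi\varphi_{zzz}-2(\varphi_z\psi_{zz}-\psi_z\varphi_{zz})-3v(\varphi\psi_z-\psi\varphi_z),$$
*and define $J_w$ by replacing $z,v$ with $w,\bar v$. Then the form*
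$$\alpha=(\varphi\psi_z-\psi\varphi_z)\,dz-(\varphi\psi_w-\psi\varphi_w)\,dw+(J_z-J_w)\,dt$$
*is closed. The triple*
$$\big(u-2\partial_z\partial_w\log\varphi,\quad v-2\partial_z^2\log\varphi,\quad \bar v-2\partial_w^2\log\varphi\big) \tag{7}$$
*solves (5). If $d\Omega=\alpha$, then $\Omega/\varphi$ and $1/\varphi$ solve its linear problem.*

## 3 Theorems

### 3.1 Rationality of the wave function

The function $e^{\lambda z+Ew/\lambda}\chi$ is annihilated by $L$ if and only if
$$\lambda\chi_w+E\lambda^{-1}\chi_z+\chi_{zw}=(u-E)\chi . \tag{8}$$

**Theorem 3.1.** *Let $u$ be admissible with trivial monodromy, and let $E$ be as in (3). Then (8) has a solution $\chi$ such that*
$$\delta\chi\in\mathbb C(\lambda)[z,w],\qquad \deg_z(\chi-1)<0 .$$

*Proof.* We first construct a formal solution $\chi=\sum_{j\ge0}\xi_j\lambda^{-j}$ with $\xi_0=1$. Putting $\xi_{-1}=0$, we have to solve
$$\partial_w\xi_{j+1}=g_j,\qquad g_j=(u-E)\xi_j-\partial_z\partial_w\xi_j-E\,\partial_z\xi_{j-1}. \tag{9}$$
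We look for the $\xi_j$ in the space
$$W=\{P/\delta\ :\ P\in\mathbb C(z)[w],\ \deg_wP\le\deg_w\delta\}.$$

*Step 1.* Suppose that $\xi_0,\dots,\xi_j\in W$ have been found and that $\deg_wg_j<0$. We claim that $g_j$ has a primitive with respect to $w$ in $W$.

Expand
$$e^{Ew/\lambda}\sum_{i\le j}\xi_i\lambda^{-i}=\sum_{i\ge0}\eta_i\lambda^{-i}.$$
Along a polar component of multiplicity $m$, every $\eta_i$ has a pole of order at most $m$. Equations (9) give
$$\partial_w\eta_{i+1}+L\eta_i=0\quad(i<j),\qquad \partial_w\eta_{j+1}+L\eta_j=-g_j .$$
By lemma 2.1, $g_j$ has a pole of order at most $m+1$ along this component, with zero residue. As a function of $w$ it has no poles outside the polar curve of $u$. The claim follows by partial fractions.

*Step 2. The case $E=0$.* Consider the finite-dimensional complex vector space
$$V=\{P/\delta\ :\ P\in\mathbb C[z,w],\ \deg_zP<\deg_z\delta,\ \deg_wP\le\deg_w\delta\}.$$
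The map $\partial_w$ is injective on $V$, since a rational function of $z$ without poles and of negative degree is zero.

Suppose that $\xi_1,\dots,\xi_j\in V$. Then $g_j$ has no characteristic poles, and both its partial degrees are negative. Let $\xi\in W$ be a primitive of $g_j$, and regard it as a function of $z$ over $\mathbb C(w)$. Its polynomial part and its principal parts at the points $z=c\in\mathbb C$ are annihilated by $\partial_w$, so they belong to $\mathbb C(z)$. Subtracting them, we obtain $\xi_{j+1}\in V$.

*Step 3. The case $E\ne0$.* Here we choose the primitives so that $\deg_w\xi_j<0$ for $j\ge1$. Then $\deg_wg_j<0$ for all $j$, and step 1 produces the whole series. We claim that the $\xi_j$ span a finite-dimensional space over $\mathbb C$.

Expand at $w=\infty$:
$$\chi=\sum_{n\ge0}c_nw^{-n},\qquad u-E=\sum_{i\ge2}a_i(z)w^{-i},$$
where $c_0=1$ and $c_n\in\mathbb C(z)[[\lambda^{-1}]]$. Equation (8) becomes
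$$E\lambda^{-1}c_n'=(n-1)(\lambda c_{n-1}+c_{n-1}')+\sum_{i\ge2}a_ic_{n-i}.$$
The kernel of $d/dz$ on $\mathbb C(z)$ is one-dimensional. By induction on $n$, the coefficients of the series $c_n$ therefore span a finite-dimensional space over $\mathbb C$. An element of $W$ is determined by its first $\deg_w\delta+1$ coefficients at $w=\infty$, and the claim follows.

*Step 4.* In both cases the $\xi_j$ with $j\ge1$ lie in a finite-dimensional space on which $\partial_w$ is injective. Hence the pairs $(\xi_{i-1},\xi_i)$ satisfy a nontrivial relation
$$\sum_{i=0}^nq_i\,(\xi_{i-1},\xi_i)=0,\qquad q_i\in\mathbb C .$$
By (9), $\partial_w\sum q_i\xi_{i+1}=0$, so $\sum q_i\xi_{i+1}=0$. Repeating this argument, we get $\sum q_i\xi_{i+j}=0$ for all $j\ge0$. This means that $\big(\sum q_i\lambda^i\big)\chi$ is a polynomial in $\lambda$. The theorem is proved for $E=0$.

Let $E\ne0$. If $\chi$ had a pole along a line $z=c$, then by (8) its leading coefficient would be a nonzero rational function of $w$ annihilated by $\partial_w+E/\lambda$. This is impossible. So $\delta\chi\in\mathbb C(\lambda)[z,w]$ and $\deg_w(\chi-1)<0$. To obtain the stated normalisation, apply this result with $z$ and $w$ interchanged and replace $\lambda$ by $E/\lambda$. ∎

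### 3.2 Classification of potentials with trivial monodromy

**Theorem 3.2.** *For an admissible potential $u$ the following conditions are equivalent.*

*i) The potential $u$ has trivial monodromy.*

*ii) The potential $u$ is obtained from a constant by finitely many rational Moutard transformations.*

*iii) For some constant $E$, equation (8) has a nonzero solution in $\mathbb C(z,w)[\lambda]$.*

*In ii), at most $\deg_z\tau$ transformations are needed.*

*Proof.* Lemma 2.2 gives ii) ⇒ i). Theorem 3.1 gives i) ⇒ iii), after clearing the denominator in $\lambda$.

iii) ⇒ i). Let $\chi$ be such a solution, and let $C$ be a polar component of $u$. By (8), the top coefficient of $\chi$ in $\lambda$ does not depend on $w$, so it does not vanish along $C$. Hence $\chi$ has order $-m\le0$ along $C$, and (8) gives
$$u=m(m+1)\kappa s^{-2}+O(s^{-1}).$$
The leading coefficient of the corresponding solution of $L\psi=0$ is $e^{\lambda z+E\sigma(z)/\lambda}p(z,\lambda)$, where $p\ne0$ is polynomial in $\lambda$. The operator $N$ annihilates it for all $\lambda\neq0$. The highest power of $\lambda$ in this identity shows that $N=0$.

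i) ⇒ ii). We use induction on $\deg_z\tau$. If this degree is zero, then $\tau$ is constant, because it has no characteristic factors. Otherwise $u\ne E$. Take $\chi$ from theorem 3.1. Then $\chi-1$ is a rational function of $\lambda$ with values in the space
$$V'=\{\rho\ :\ \delta\rho\in\mathbb C[z,w],\ \deg_z\rho<0\}.$$
Both $\partial_z$ and $\partial_w$ are injective on $V'$.

If $\chi$ did not depend on $\lambda$, then (8) would give $\chi_w=0$, hence $\chi=1$ and $u=E$. So $\chi$ has a pole at some $\lambda_0\in\mathbb C\cup\{\infty\}$. Let $\rho\in V'$, $\rho\ne0$, be its leading coefficient there.

If $\lambda_0=\infty$, then (8) gives $\rho_w=0$. If $\lambda_0=0$ and $E\ne0$, it gives $\rho_z=0$. Both are impossible. Thus the coefficients of (8) are regular at $\lambda_0$, and
$$\varphi=e^{\lambda_0z+Ew/\lambda_0}\rho$$
is a quasi-rational solution. For $E=0$ the second term in the exponent is omitted.

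The transformed potential is $\tilde u=E-2\partial_z\partial_w\log(\tau\rho)$. It has trivial monodromy by lemma 2.2. Since $\delta$ divides $\tau$, the function $\tau\rho$ is a polynomial, and $\deg_z(\tau\rho)<\deg_z\tau$. Comparing double poles in (3), we see that the polynomial $\tilde\tau$ attached to $\tilde u$ is $\tau\rho$ with its characteristic factors removed. The induction hypothesis applies to $\tilde u$, and $u$ is its transform by $1/\varphi$. ∎

**Remark 3.1.** If $\sum p_i\lambda^i$ is the solution in iii), put $D=\sum p_i\partial_z^{\,i+1}$. Then
$$LD=D'(\partial_z\partial_w-E)$$
for a differential operator $D'$ with rational coefficients. Thus $L$ is also a Darboux transform, at one energy, of an operator with constant coefficients. The same device of clearing a denominator to obtain a differential intertwiner is used for commutative rings of operators in [KZ].

The *Riemann function* with base point $(z_0,w_0)$ is the solution of $LR=0$ that equals $1$ on both characteristic lines through this point. It is unique as a formal power series.

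**Corollary 3.1.** *Let $u$ be admissible with trivial monodromy, and let $E=0$. For every base point outside the polar curve, $\delta R$ is a polynomial.*

*Proof.* Put $\eta_0=1$ and $\eta_{j+1}=-\int_{w_0}^wL\eta_j\,dw$. These functions are holomorphic at the base point, and they lie in $W$ by step 1 of the proof of theorem 3.1. The series $\sum\eta_j(z-z_0)^j/j!$ satisfies the equation and the boundary conditions, so it equals $R$. Hence the Taylor series of $\delta R$ has bounded degree in $w-w_0$. By symmetry it has bounded degree in $z-z_0$. ∎

### 3.3 Rational solutions of the Novikov–Veselov equation

Let $k$ be the field of meromorphic functions of $t$ on a disc. Statements about polar curves refer to a general value of $t$.

**Definition 3.1.** A *rational solution* of (5) is a solution $u,v,\bar v\in k(z,w)$ without poles along characteristic lines, such that $\deg u\le0$, $\deg v<0$ and $\deg\bar v<0$. A line $w=\zeta z+c$ with $\zeta^3=1$ is called *exceptional*.

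**Lemma 3.1.** *For a rational solution, $L$ has trivial monodromy of multiplicity $1$ along every polar component of $u$ that is not an exceptional line.*

*Proof.* We use $s=w-\sigma(z,t)$. By assumption $\kappa^3+1\ne0$ at a general point. Let $u=as^{-n}+\dots$ with $n\ge1$ and $a\neq0$. The last two equations in (5) give
$$v=\kappa as^{-n}+\dots,\qquad \bar v=\kappa^{-1}as^{-n}+\dots$$
In the first equation $u_t=O(s^{-n-1})$. The linear and the quadratic parts of its right side have the leading terms
$$-(\kappa^3+1)\,n(n+1)(n+2)\,a\,s^{-n-3},\qquad 6n(\kappa^3+1)\kappa^{-1}a^2s^{-2n-1}.$$
They must cancel. Hence $n=2$ and $a=2\kappa$, so $m=1$.

For any $f(z,t)$, take the solution $\psi=fs^2+\dots$ of $L\psi=0$. By (6),
$$\psi_t-M\psi=12(\kappa^3+1)f\,s^{-1}+\dots$$
is again a solution. Its leading coefficient is arbitrary. ∎

**Theorem 3.3.** *Every rational solution of (5) whose polar curve contains no exceptional line is obtained from a constant solution $(E,0,0)$ by finitely many transformations (7), each with*
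$$\varphi=e^{az+bw+ct}\rho,\qquad a,b,c\in\mathbb C,\quad \rho\in k(z,w). \tag{10}$$

*Proof.* By lemma 3.1 and corollary 2.1, $u$ has the form (3) with $\tau\in k[z,w]$ and $E\in k$. The function $v+2\partial_z^2\log\tau$ is independent of $w$, has no characteristic poles and has negative degree. So it is zero. The same argument applies to $\bar v$. Thus
$$u=E-2\partial_z\partial_w\log\tau,\qquad v=-2\partial_z^2\log\tau,\qquad \bar v=-2\partial_w^2\log\tau . \tag{11}$$
The terms of degree $0$ in (5) show that $E$ is constant.

During the descent $\tau$ may acquire characteristic factors. We therefore consider all solutions of the form (11) with $\tau\in k[z,w]$, and carry the wave functions along. Put
$$\mu=E/\lambda,\qquad \theta=\lambda z+\mu w+(\lambda^3+\mu^3)t .$$
A *$z$-wave* is a solution $e^\theta\chi$ of the linear problem with
$$\chi\in\mathbb C(\lambda)\otimes_{\mathbb C}k(z,w),\qquad \deg_z(\chi-1)<0 .$$
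A *$w$-wave* is defined by interchanging $z$ and $w$. For a $z$-wave, the linear problem consists of (8) and
$$\chi_t=3\lambda^2\chi_z+3\lambda\chi_{zz}+\chi_{zzz}-3v(\lambda\chi+\chi_z)+3\mu^2\chi_w+3\mu\chi_{ww}+\chi_{www}-3\bar v(\mu\chi+\chi_w). \tag{12}$$

*Step 1. The given solution has both waves.* Once the residues are known to vanish, the proof of theorem 3.1 uses only partial fractions and linear algebra. It therefore applies over $k$, and gives a solution $\chi$ of (8) with $\delta\chi\in k(\lambda)[z,w]$ and $\deg_z(\chi-1)<0$.

Let $\chi^*$ be the left side of (12) minus the right side. It has no characteristic poles, and it satisfies (8) by (6). Its limit as $z\to\infty$ is $-6\mu\,\partial_w^2\log\tau_\infty$, where $\tau_\infty$ is the top coefficient of $\tau$ in $z$. By (8) this limit is independent of $w$, so it is zero.

If $\chi^*\ne0$, then by (8) its leading coefficient at $\lambda=\infty$ is independent of $w$. This coefficient would be a nonzero rational function of $z$ without poles and of negative degree, which is impossible. So (12) holds.

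The poles of $\chi$ in $\lambda$ do not depend on $t$, since at a moving pole the left side of (12) would be more singular than the right side. Thus $e^\theta\chi$ is a $z$-wave. A $w$-wave exists by symmetry.

*Step 2. If a function (10) solves the linear problem of a solution (11), then $\tau\rho$ is a polynomial.* Suppose that $\rho$ has a pole of order $d\ge1$ along a curve on which $\tau$ vanishes to order $n\ge0$.

If the curve is not characteristic, the leading terms of $L\varphi=0$ give $2n=d(d+1)$. If it is a characteristic line, the leading terms of $\varphi_t=M\varphi$ give
$$6n=(d+1)(d+2)=6d+(d-1)(d-2).$$
In both cases $n\ge d$. Hence the transformed solution again has the form (11), with $\tau\rho$ in place of $\tau$.

*Step 3. A transformation by a function (10) preserves the existence of waves.* Let $\psi=e^\theta\chi$ be a $z$-wave, and let $\alpha$ be the form from proposition 2.1. Its coefficients are rational functions multiplied by $e^\Theta$, where $\Theta=\theta+az+bw+ct$.

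Consider the residue of its $dz$-component at a pole $z=z_*(w,t)$. Since $\alpha$ is closed, this residue is locally constant in $(w,t)$. It has the form
$$r(w,t,\lambda)\,e^{\Theta(z_*,w,t,\lambda)}$$
with $r$ rational in $\lambda$. The exponent is a Laurent polynomial in $\lambda$ in which $\lambda^3$ has coefficient $t$. Comparing two different values of $t$, we get $r=0$.

By partial fractions there is therefore a unique $\omega\in\mathbb C(\lambda)\otimes k(z,w)$ with
$$(\lambda+a)\omega+\omega_z=(\lambda-a)\rho\chi+\rho\chi_z-\chi\rho_z .$$
The closed form $\alpha-d(e^\Theta\omega)$ has no $dz$-component, so its coefficients do not depend on $z$. They are rational multiples of $e^\Theta$, hence zero.

By proposition 2.1, $e^\theta\omega/\rho$ solves the transformed linear problem. As $z\to\infty$, the function $\omega/\rho$ tends to $(\lambda-a)/(\lambda+a)$. Dividing by this factor, we get a $z$-wave. The argument for $w$-waves is the same.

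*Step 4. Descent.* Suppose that a solution (11) has a $z$-wave and that $\deg_z\tau>0$. If $\chi$ did not depend on $\lambda$, the coefficients of $\lambda^2$ and $\lambda$ in (12) would give $\chi=1$ and $v=0$, a contradiction. So $\chi$ has a pole $\lambda_0$. Its leading coefficient $\rho$ there satisfies $\deg_z\rho<0$.

If $\lambda_0=\infty$, then (12) gives $\rho_z=0$. If $\lambda_0=0$ and $E\ne0$, then (8) gives $\rho_z=0$. Both are impossible. Hence $\varphi=e^{\theta(\lambda_0)}\rho$ solves the linear problem. By steps 2 and 3, the transformation by $\varphi$ lowers $\deg_z\tau$ and preserves the existence of both waves.

After finitely many steps $\tau$ does not depend on $z$, so $u=E$ and $v=0$.

If $E\ne0$, then (5) gives $\bar v_w=0$, and hence $\bar v=0$.

If $E=0$, a $w$-wave $e^{\lambda w+\lambda^3t}\chi$ satisfies $(\lambda+\partial_w)\chi_z=0$, so it does not depend on $z$. The same descent with $w$-waves then lowers $\deg_w\tau$ to zero and keeps $\tau$ independent of $z$.

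In both cases we arrive at $(E,0,0)$. Reversing each transformation by means of $1/\varphi$ proves the theorem. ∎

## 4 Examples

**Example 4.1.** For $m=1$, the recursion (2) shows that trivial monodromy means
$$u_{-1}=0,\qquad u_1+\Big(\frac{u_0}{2\kappa}\Big)'=0 .$$
Let $\tau$ be a square-free polynomial without characteristic factors, with roots $w=\sigma_i(z)$. For the potential (3) the condition becomes
$$E\sigma_i''=2\sum_{j\ne i}\frac{\sigma_i''\sigma_j'-\sigma_i'\sigma_j''}{(\sigma_i-\sigma_j)^2}-4\sum_{j\ne i}\frac{\sigma_i'\sigma_j'(\sigma_i'+\sigma_j')}{(\sigma_i-\sigma_j)^3}.$$
Theorem 3.2 describes all algebraic curves whose branches solve this many-body system. If the system holds for two values of $E$, then $\sigma_i''=0$ and the curve is a union of lines. So curved poles of multiplicity $1$ occur at one energy only.

**Example 4.2.** Let $E=0$, and let $f,g$ be nonconstant rational functions. The transformation of the zero potential by $f(z)+g(w)$ gives
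$$u=\frac{2f'(z)g'(w)}{(f(z)+g(w))^2}.$$
Its polar curve can have arbitrarily large genus.

Now let $E\ne0$. Put $s_i=w+\kappa_iz+c_i$ and $\lambda_i^2=-E\kappa_i$, with distinct nonzero constants $\kappa_1,\kappa_2$. The transformation of the constant $E$ by $e^{\lambda_1z+Ew/\lambda_1}s_1$ gives $\tau=s_1$, with the wave function
$$\Psi=e^{\lambda z+Ew/\lambda}\Big(1-\frac{2\kappa_1\lambda}{(\lambda^2+E\kappa_1)\,s_1}\Big).$$
A second transformation, by $\partial_\lambda\Psi+\gamma\Psi$ at $\lambda=\lambda_2$, gives after a change of the constants $c_i$
$$\tau=s_1s_2-\frac{2\kappa_1\kappa_2(\kappa_1+\kappa_2)}{E(\kappa_1-\kappa_2)^2}.$$
This is an irreducible conic unless $\kappa_1+\kappa_2=0$.

**Example 4.3.** Consider a planar locus configuration of [CFV], linear or affine. Near a line of multiplicity $m$, the Laurent expansion of its potential in the normal coordinate has no odd terms of degree at most $2m-1$. By parity the obstruction $N$ vanishes, whatever constant is added to the potential. By theorem 3.2, every such potential is, at each energy, an iterated rational Moutard transform of a constant. No list of the configurations is needed for this conclusion.

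**Example 4.4.** Let $\kappa^3=-1$, and let $f$ be any rational function of one variable vanishing at infinity. Then
$$u=E+f(w+\kappa z),\qquad v=\kappa f(w+\kappa z),\qquad \bar v=\kappa^{-1}f(w+\kappa z)$$
is a stationary rational solution of (5). For $f(s)=s^{-3}$ the potential does not have trivial monodromy. By lemma 2.2, it cannot be obtained from a constant by rational Moutard transformations. So the condition on exceptional lines in theorem 3.3 cannot be dropped.
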